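# Diffusion in Fluctuating Media: The Optimal Depth of Resonant Activation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk on a one-dimensional lattice whose bias fluctuates in time. We determine, for small mean bias $\mu$, the shortest mean first passage time (MFPT) that any stationary switching mechanism can produce. If the bias ranges from fully outward to fully inward and the target is at distance $s$, this time is asymptotic to $1/(2\mu)+s\log_\varphi(1/\mu)$, uniformly in $s$, where $\varphi$ is the golden ratio. The averaged lattice needs the much longer time $s/\mu$. We obtain the corresponding law for any two opposite biases and construct periodic protocols that attain it. We then prove that a trigger fed with a subthreshold periodic signal plus noise gives a minimum of the MFPT as a function of the noise intensity, and that this minimum reaches the optimal depth.

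## Introduction

Particles often move through a medium that changes while they cross it. Gated reactions, ionic conduction in polymers, motor transport and escape over fluctuating barriers are familiar examples. A characteristic effect in such systems is *resonant activation*: the MFPT is smallest at an intermediate value of a parameter that controls the fluctuations.

The effect was found for a randomly switching barrier by Doering and Gadoua [2] and analyzed further in [3,4]. Related minima occur under periodic fields on an interval [5,6]. On the half-line, exact MFPTs are known for Markovian switching of the drift [7,8]. Revelli, Budde and Wio [1] considered a lattice with two biases, switched when a subthreshold sinusoid plus noise crosses a threshold. Their simulations showed a minimum of the MFPT as a function of the noise intensity, for which they had no analytical solution.

Each of these works fixes a switching mechanism and tunes its parameters. Optimization over static, space-dependent drifts has been studied in a search problem [9]. Comparisons between general stationary environments have been studied for the workload of a queue, under the name of Ross's conjectures [10,11]. We know of no earlier result on the smallest MFPT that a fluctuating bias can give.

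Here we find that smallest MFPT, with sharp constants as the mean bias tends to zero. The minimization is over all stationary mechanisms, whether deterministic or random, Markovian or not, and with any number of states. We also prove a resonance in the noise intensity that attains this bound. It uses the ingredients of [1] with a two-sided threshold. We show that the one-sided rule of [1], in its stationary regime, never beats the averaged lattice.

Several tools are borrowed. Time reversal was used to relate survival probabilities to expected maxima in [12]. The counting inequality and the trees below are adapted from coding with unequal letter costs [13,14], where the golden ratio and Fibonacci trees are well known [15]. The Gaussian comparison is Lindeberg's method applied to a smoothed maximum [16].

The next section defines the model. The one after it states and proves the results, and the last discusses their scope.

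## The Model

A particle starts at site $s\ge1$ of $\mathbb Z$ and jumps to a first neighbor at unit rate. A jump at time $t$ points toward the origin with probability $\eta(t)$. As in [1], the lattice has a favorable state $\eta_1>1/2$ and an unfavorable state $\eta_2<1/2$. Put
$$v(t)=2\eta(t)-1,\qquad u=2\eta_1-1,\qquad w=1-2\eta_2 .$$

A *protocol* is any stationary, jointly measurable process $v(t)$, $t\in\mathbb R$, with values in $[-w,u]$, that is not influenced by the particle. A periodic function with uniformly distributed phase is an example. The mean bias is $\mu=\mathbb E\,v(0)>0$.

Let $Y_t$ be the displacement toward the origin, and write
$$Y_t=A_t+M_t,\qquad A_t=\int_0^t v(r)\,dr .$$
Given $v$, the process $M$ has independent centered increments. An increment over a time $t$ has variance $t$ and fourth moment $3t^2+t$. By Bernstein's inequality, it falls below $-x$ with probability at most $\exp[-x^2/(2t+x)]$.

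Let $\tau$ be the first time at which $Y=s$. The MFPT is $T=\mathbb E\tau$, and $T^*$ is its infimum over all protocols with mean bias $\mu$. The averaged lattice, $v\equiv\mu$, has $T=s/\mu$.

We shall use the constants
$$q=\frac{1-w}{1+w},\qquad \kappa=\frac{1-q^s}{w},\qquad g=\frac1u+\frac1w,\qquad \ell=\ln\frac1\mu,$$
and the positive root $\beta$ of
$$e^{-\beta/w}+e^{-\beta g}=1. \tag{1}$$
For $u=w=1$ we have $\kappa=1$ and $\beta=\ln\varphi$. Throughout, $u,w\ge\delta_0$ for a fixed $\delta_0>0$, and $C,c$ denote positive constants depending only on $\delta_0$. Note that $1\le\kappa\le C$ and $c\le\beta\le C$.

Finally, we define two protocols driven by noise. Take a periodic signal $F$ with $|F|\le B<\xi_c$. At times $t_n$ spaced by $\Delta$, add to it independent centered Gaussian variables $\xi_n$ of standard deviation $\xi_0$.

* **Toggle rule.** The lattice changes state whenever $F(t_n)+\xi_n>\xi_c$. With $F=B\sin\omega t$, this is the rule described in [1].
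* **Trigger rule.** The lattice is set to state 1 if $F(t_n)+\xi_n>\xi_c$, is set to state 2 if $F(t_n)+\xi_n<-\xi_c$, and is otherwise unchanged. This is a Schmitt trigger [17].

In both cases we take the stationary version, with independent uniform phases for the signal and the sampling times.

## Analytical Results

**Theorem 1.** *As $\mu\to0$, uniformly in $s\ge1$ and $u,w\in[\delta_0,1]$,*
$$T^*=(1+o(1))\left(\frac{\kappa}{2\mu}+\frac{s}{\beta}\ln\frac1\mu\right). \tag{2}$$
*This value is attained by explicit periodic protocols that use only the two states. If $s=o(\mu^{-1/2})$, it is attained by every square wave of mean $\mu$ whose period satisfies $s^2\ll P\ll1/\mu$.*

The first term is the cost of diffusion. The second comes from particles released near a local maximum of the mean path $A$, which must wait for a higher one.

**Theorem 2.** *Let $\mu=(u-w)/2>0$, as when the two states are equally occupied.*

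*(a) Under the toggle rule, with $p=\mathbb P(\xi_n>\xi_c+B)$,*
$$\frac s\mu\le T\le\frac1\mu\Big(s+\frac{\Delta}{2p}\Big).$$

*(b) Let $v^\circ$ be a periodic two-state protocol with finitely many switches per period, mean $\mu$ and MFPT $T^\circ$. Apply the trigger rule with $F=B\,\mathrm{sgn}\,v^\circ$. If $v^\circ$ is a square wave of period $2\pi/\omega$, one may instead take $F=B\sin\omega t$. Then the mean bias is $\mu$ for all $\xi_0$, and*
$$\lim_{\xi_0\to0}T=\infty,\qquad \liminf_{\xi_0\to\infty}T\ge\frac s\mu,\qquad \limsup_{\Delta\to0}\ \inf_{\xi_0}T\le T^\circ .$$
*If $T^\circ<s/\mu$ and $\Delta$ is small enough, $T$ has a global minimum at some $\xi_0\in(0,\infty)$.*

Since $\kappa\le2s/(1+w)$, the value (2) lies below $s/\mu$ for every $s$ once $\mu$ is small. Choosing $v^\circ$ from Theorem 1 and sampling fast enough therefore gives resonant activation in $\xi_0$, with minimum $(1+o(1))T^*$. No stationary mechanism with the same mean bias does asymptotically better.

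We prove the lower bound in (2) separately for short and long times. We then construct the optimal protocols and prove Theorem 2.

### Lower bound: short times

Let $A$ be a Lipschitz path on $[0,L]$ with $A_0=0$ and $-w\le A'\le u$. Fix $h>0$. Call an instant $r\le t$ *alive at $t$* if $A<A_r+h$ throughout $[r,t]$. Let $N(t)$ be the Lebesgue measure of the instants in $[0,t]$ that are alive at $t$.

**Lemma 1.** *For $0<\epsilon\le1$,*
$$\int_0^L e^{-(\beta+2\epsilon)N(t)/h}\,dt\le C\epsilon^{-2}\Big(h+\max_{[0,L]}A\Big). \tag{3}$$

*Proof.* We use the area formula for Lipschitz functions,
$$\int\psi(r)|A'(r)|\,dr=\int dy\sum_{r:\,A_r=y}\psi(r).$$
For almost every $y\in[0,h)$, the path meets the grid $y+h\mathbb Z$ finitely often, and each time with a nonzero derivative. Give an up-crossing the weight $1/u$ and a down-crossing the weight $1/w$. Let $N_y(t)$ be the total weight of the crossings alive at $t$. The area formula and the bounds on $A'$ give $\int_0^hN_y(t)\,dy\le N(t)$.

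Let $a_y(t)$ be the time elapsed since the last crossing, or since $0$ if there has been none. During that time the path stays in one cell of the grid, so $a_y(t)\le N(t)$. With $b=\beta+\epsilon$, Jensen's inequality gives
$$e^{-(\beta+2\epsilon)N(t)/h}\le\frac1h\int_0^h e^{-bN_y(t)-\epsilon a_y(t)/h}\,dy. \tag{4}$$

Fix $y$ and number the cells upward. At time $t$, let $j$ be the current cell and $m$ the highest cell visited so far. For $j\le i<m$, consider the period since the path last entered cell $i$ from above. For $i=m$, consider the period since it was first inside cell $m$. Let $n_i$ be the number of up-crossings of the floor of cell $i$ in that period.

Throughout the period the path stays below the ceiling of cell $i$, so all its crossings of the floor are alive. They alternate, starting with a down-crossing. There are $n_i$ down-crossings if $i=j$, and $n_i+1$ if $i>j$. Hence
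$$N_y(t)\ge\frac{m-j}{w}+g\sum_{i=j}^m n_i .$$

Now follow the code $(m;n_m,\dots,n_j)$ in time.

* A down-crossing appends a zero.
* An up-crossing with $j<m$ deletes the last entry and raises the preceding one by one.
* An up-crossing with $j=m$ replaces the code by $(m+1;0)$.

The code thus increases strictly in lexicographic order at every crossing. Each code is therefore held during at most one interval between crossings, and on that interval $\int e^{-\epsilon a_y/h}dt\le h/\epsilon$.

For a given $m$, the sum over all codes of the upper bound on $e^{-bN_y}$ is
$$\sum_{d\ge0}\frac{e^{-bd/w}}{(1-e^{-bg})^{d+1}}=\frac1{1-e^{-b/w}-e^{-bg}}\le\frac1{1-e^{-\epsilon}},$$
by (1). The index $m$ takes at most $2+h^{-1}\max A$ values. Integrating (4) over $t$ proves (3). ∎

The function $r\mapsto\max_{[r,L]}A$ decreases at rate at most $w$, and only at instants alive at $L$. Therefore $\max_{[0,L]}A\le A_L+wN(L)$.

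Apply these facts to an arbitrary protocol, and set
$$I=\int_0^L\mathbb P\Big(\max_{[0,t]}A<h\Big)dt .$$
Stationarity gives $\mathbb EN(t)\le I$ for $t\le L$. Taking expectations in (3) and using Jensen's inequality,
$$L\,e^{-(\beta+2\epsilon)I/h}\le C\epsilon^{-2}(h+\mu L+I).$$
Choose
$$h=(1-\ell^{-1/4})s,\qquad L=\lfloor s/(\mu\ell^3)\rfloor,\qquad \epsilon=1/\ell .$$
Either $I\ge h\ell/\beta$, or the right side is at most $C\ell^3h$. In both cases $I\ge(1-o(1))s\ell/\beta$.

Suppose that $s\ge1/(\mu\ell^2)$. Given $v$, Kolmogorov's inequality bounds the probability that $M$ reaches $s-h$ by time $L$ by $L/(s-h)^2\le\ell^{-1/2}$. If this does not happen and $\max_{[0,t]}A<h$, then $\tau>t$. Consequently
$$\int_0^L\mathbb P(\tau>t)\,dt\ge(1-o(1))\frac{s\ell}{\beta}\qquad\text{for } s\ge\frac1{\mu\ell^2}. \tag{5}$$

### Lower bound: long times

Extend $Y$ to negative times. Fix a time $t_0$ and let $\hat Y_t=Y_{t_0-t}-Y_{t_0}$ be the reversed walk. Let $\Gamma\ge0$ be an integrable integer variable that, given $v$, is independent of $\hat Y$. Put
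$$W_t=\max\Big(\Gamma,\max_{r\le t}\hat Y_r\Big),\qquad R_t=W_t-\hat Y_t .$$

**Lemma 2.** *For $0\le t_1\le t_2$,*
$$\int_{t_1}^{t_2}\mathbb P(R_t<s)\,dt\ge\kappa\,\mathbb E(W_{t_2}-W_{t_1})-\kappa s. \tag{6}$$
*If $v=-w$ on $[t_0-t_2,t_0]$, then also*
$$\int_0^{t_2}\mathbb P(R_t<s)\,dt\le\kappa\,\mathbb E(W_{t_2}-W_0)+\kappa s\,\mathbb P(R_{t_2}<s). \tag{7}$$

*Proof.* Let $d_k=(1-q^{s-k})/w$ for $0\le k<s$, and $d_k=0$ for $k\ge s$. Let $f(k)=\sum_{j>k}d_j$. Then $d_0=\kappa$ and $0\le f(k)\le\kappa s\,\mathbf 1_{k<s}$.

When $R=k$, an up-step of $\hat Y$ raises $f(R)+\kappa W$ by $d_k$, and a down-step lowers it by $d_{k+1}$. The drift of this process is
$$\frac{1-v}2d_k-\frac{1+v}2d_{k+1}\le\frac{1+w}2\,(d_k-q\,d_{k+1})=\mathbf 1_{k<s},$$
with equality when $v=-w$. Both claims follow from Dynkin's formula. ∎

Take $t_0=0$ and $\Gamma=0$. Stationarity gives $\mathbb P(R_t<s)=\mathbb P(\tau>t)$. Write $\hat Y=\hat A+\hat M$, so that $\mathbb E\hat A_t=-\mu t$. Let $L$ be an integer with $\mu^2L\to0$, and let $n=\lceil K/\mu^2\rceil$ with $K$ fixed. By Doob's inequality,
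$$\mathbb EW_L\le\mathbb E\max_{[0,L]}\hat A+2\sqrt L. \tag{8}$$

To bound $\mathbb EW_n$ from below, condition on $v$ and consider
$$\Phi(x_1,\dots,x_n)=\alpha^{-1}\ln\sum_{k=0}^n e^{\alpha(\hat A_k+x_1+\dots+x_k)} .$$
This differs from $\max_k(\hat A_k+x_1+\dots+x_k)$ by at most $\alpha^{-1}\ln(n+1)$, and $|\partial_i^3\Phi|\le\alpha^2$. Replace the unit-time increments of $\hat M$ by standard Gaussian variables, one at a time. The first two moments agree and the third absolute moments are bounded, so $\mathbb E\Phi$ changes by at most $Cn\alpha^2$. With $\alpha=n^{-1/3}$ we obtain
$$\mathbb EW_n\ge\mathbb E\max_{k\le n}(\hat A_k+\mathcal B_k)-Cn^{1/3}\ln n, \tag{9}$$
where $\mathcal B$ is a standard Brownian motion independent of $v$.

Let $\theta$ maximize $\mathcal B_k-\mu k$ over the integers $0\le k\le n-L$. Restrict the maximum in (9) to $\theta\le k\le\theta+L$. Since $\theta$ is independent of the stationary process $v$, the expectation in (9) is at least
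$$\mathbb E(\mathcal B_\theta-\mu\theta)+\mathbb E\max_{[0,L]}\hat A-1-\mathbb E\max_{k\le n-L,\ j\le L}|\mathcal B_{k+j}-\mathcal B_k| .$$
By Brownian scaling and path continuity, the last term is $o(1/\mu)$. Likewise, $\mu$ times the first term tends to $\mathbb E\max_{[0,K]}(\mathcal B_r-r)$, which increases to $1/2$ as $K\to\infty$.

The term containing $\hat A$ cancels when we subtract (8), and no remaining error depends on the protocol. Letting first $\mu\to0$ and then $K\to\infty$ in (6) gives
$$\int_L^\infty\mathbb P(\tau>t)\,dt\ge(1-o(1))\frac\kappa{2\mu}-\kappa s. \tag{10}$$

The lower bound in (2) now follows in three ranges.

* If $s<1/(\mu\ell^2)$, then $s\ell=o(1/\mu)$, and we use (10) with $L=0$.
* If $1/(\mu\ell^2)\le s\le1/\mu$, the $L$ of (5) satisfies $\mu^2L\le\ell^{-3}$, and we add (5) and (10).
* If $s>1/\mu$, then $1/\mu=o(s\ell)$, and (5) suffices.

### Upper bound: periodic protocols

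We specify a protocol of period $P\ge1$ through its mean path, which has three parts.

1. It descends from $0$ to $-H$ with slope $-w$.
2. It performs $J\ge0$ identical excursions below $-H$, each of duration $L_c$. We call them *combs* and define them later.
3. It ascends to $\mu P$ with slope $u$.

Thus
$$P=\frac{gH+JL_c}{1-\mu/u},$$
and the mean bias is $\mu$. The case $J=0$ is the square wave. When $J>0$ we require $H\ge s$.

In this subsection and the next, time is measured from the start of a period, and the particle is released at a uniform time $r\in[0,P)$. Let $\tau_r$ be its passage time, and write $Y_{r,t}=Y_t-Y_r$. The sequence $S_n=Y_{nP}$ is a random walk whose steps have mean $\mu P$ and variance $P$. Let $U(x)$ be the mean number of steps it needs to reach $[x,\infty)$, with $U(x)=0$ for $x\le0$.

A particle that survives until time $P$ is absorbed no later than the first multiple of $P$ at which its displacement is at least $s$. Hence $T\le T_1+T_2$, where
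$$T_1=\frac1P\int_0^P\mathbb E\min(\tau_r,P-r)\,dr,\qquad T_2=\int_0^P\mathbb E\big[U(s-Y_{r,P});\ \tau_r>P-r\big]dr .$$

**Lemma 3.** *Let $\bar U=1+(s+\sqrt P)/(\mu P)$. Then*
$$T_2\le\frac\kappa{2\mu}+Cs\bar U+CP\bar U\,e^{-(H-s)^2/(6P)}, \tag{11}$$
*and the last term can be omitted if $J=0$.*

*Proof.* Put $\rho=\sqrt P+\mu P$. The step $S_1$ is a difference of independent Poisson variables, so its law is log-concave. It follows that $\mathbb E[S_1-d\mid S_1\ge d]$ is nonincreasing in the integer $d$.

The centered step $X=S_1-\mu P$ has $\mathbb EX^4\le4P^2$. Hölder's inequality gives $\mathbb EX^+\ge\sqrt P/4$, and then Cauchy–Schwarz gives $\mathbb P(S_1\ge1)\ge\mathbb P(X>0)\ge1/16$. The mean overshoot of any positive integer level is therefore at most $16\rho$. By Wald's identity,
$$U(x)\le\mathbf 1_{x>0}\,\frac{x+16\rho}{\mu P}. \tag{12}$$
We now split $T_2$ according to the release time.

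*Release on the descent.* Let $t_0=H/w$, $\zeta=\max_{[0,t_0]}Y$ and $G_n=\max_{1\le j\le n}S_j$. For $r\le t_0$, the integrand of $T_2$ is at most
$$\sum_{n\ge1}\mathbb P\Big(\max_{[r,t_0]}Y-Y_r<s,\ \ G_n-Y_r<s\Big).$$
The $n$th event is $\{R_{t_0-r}<s\}$ for the choice $\Gamma=(G_n-Y_{t_0})^+$, which depends only on increments after $t_0$. For this choice, $W_{t_0}-W_0\le(\zeta-G_n)^+$ and $R_{t_0}\ge G_n$. By (7), the descent contributes at most
$$\kappa\sum_{n\ge1}\Big[\mathbb E(-G_n)^++\mathbb E(\zeta;\,G_n<\zeta)+s\,\mathbb P(G_n<s)\Big].$$

Reversing the order of the steps shows that $(-G_n)^+$ has the law of the increase of the running maximum of $-S$ at step $n$. The first sum is therefore $\mathbb E\sup_{n\ge0}(-S_n)$. Kingman's inequality [18] bounds the mean supremum of a walk with step mean $-a<0$ and step variance $\sigma^2$ by $\sigma^2/(2a)$. Here this bound is $1/(2\mu)$.

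The second sum equals $\mathbb E[\zeta\,U(\zeta-S_1)]$. Since $\mathbb P(\zeta\ge k)\le q^k$, it is at most $C\bar U$ by (12) and Cauchy–Schwarz. The third sum is at most $sU(s)\le Cs\bar U$.

*Release on the ascent.* By (12), this part is at most
$$\frac1{\mu P}\,\mathbb E\int_0^\tau(s-Y_t+16\rho)\,dt,$$
computed for a walk with constant bias $u$. For that walk $\mathbb E\tau=s/u$, and $(s-Y)^2$ has drift $1-2u(s-Y)$. Hence $\mathbb E\int_0^\tau(s-Y_t)\,dt\le(s^2+s/u)/(2u)$, and the contribution is at most $Cs\bar U$.

*Release on a comb.* Here $\mathbb EY_{r,P}\ge H$. Since $H\le P$, Bernstein's inequality gives $\mathbb P(Y_{r,P}<s)\le e^{-(H-s)^2/(3P)}$. Cauchy–Schwarz and (12) yield the last term of (11). ∎

For the square wave, the trivial bound $T_1\le P$ gives
$$T\le\frac\kappa{2\mu}+P+Cs+\frac C\mu\Big(\frac{s^2}P+\frac s{\sqrt P}\Big).$$
This proves the last assertion of Theorem 1. In particular, $P=\mu^{-3/4}$ proves the upper bound in (2) for $s\le\mu^{-1/4}$.

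### Upper bound: the Fibonacci comb

Consider finite words whose letters are positive integers. The letter $i$ costs $1/w+(i-1)g$, and costs add along a word. Let $\mathcal N(z)$ count the words of cost at most $z$, including the empty word. Separating the words that begin with 1 from the others gives
$$\mathcal N(z)=\mathcal N(z-1/w)+\mathcal N(z-g),\qquad z\ge g .$$
For $u=w=1$ this is the Fibonacci recursion. By (1) and induction, $\mathcal N(z)\ge e^{\beta(z-g)}$ for all $z\ge0$. Thus each of the $Q$ cheapest words costs at most
$$z_Q=g+\beta^{-1}\ln Q .$$

These $Q$ words form an ordered tree, in which a child is obtained by appending a letter. Indeed, the parent and the elder siblings of a word are cheaper than the word itself. Give every word, including the empty one, an edge of height $h>s$, and hang each edge from the bottom of its parent's edge.

The comb is the contour of this tree. It descends an edge at speed $w$, traces the subtrees of the children in order, and climbs back at speed $u$. Its duration is $L_c=Qgh$.

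Let $r$ be an instant on the edge of a nonempty word. Let $\sigma(r)$ be the later instant at which the path climbs the parent's edge through the height $A_r+h$. We claim that, over one comb,
$$\int(\sigma(r)-r)\,dr\le L_c\,h\,(z_Q+2/u). \tag{13}$$

To see this, fix a time $t$ on the edge of a word $x$ with $k$ children. An instant $r$ with $r\le t<\sigma(r)$ lies in one of three sets.

* The descents of the nonempty prefixes of $x$, including $x$, and both traversals of the edges of their elder siblings. These last $h\,\mathrm{cost}(x)$ in total.
* The ascent of $x$, which lasts $h/u$.
* The edges of the children of $x$, which last $kgh$.

If $k\ge1$, the last child costs $\mathrm{cost}(x)+kg-1/u\le z_Q$. The total duration is thus at most $h(z_Q+2/u)$, and the same holds if $k=0$. Integrating over $t$ proves (13).

A particle released at $r$ is absorbed by time $\sigma(r)$ unless $M$ has dropped by more than $h-s$. Since $1\le\sigma(r)-r\le L_c$, the fourth moment bounds the probability of this by $4(\sigma(r)-r)L_c/(h-s)^4$. In that event we bound $\min(\tau_r,P-r)$ by $P$. We do the same for release times on the main descent, the main ascent and the edges of the empty words. Using $JL_c\le P$, we obtain
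$$T_1\le h\Big(z_Q+\frac2u\Big)\Big(1+\frac{4PL_c}{(h-s)^4}\Big)+gH+\frac{\mu P}u+Jgh. \tag{14}$$

Suppose that $s\ge1/(\mu\ell^2)$. Put $k=\lfloor\ell^{1/10}\rfloor$ and $D=\min(s,1/\mu)$, and choose
$$h=(1+1/k)s,\qquad Q=\lceil D/k^7\rceil,\qquad J=k^9,\qquad H=s\ell^{3/4}.$$
Then $L_c\asymp sD/k^7$ and $P\asymp k^2sD$.

In (14), we have $z_Q\le g+\ell/\beta$ and $PL_c/(h-s)^4\le C/k$. The quantities $H$, $\mu P$ and $Jh$ are all $o(s\ell)$. Hence $T_1\le(1+o(1))s\ell/\beta$.

In (11), the two cases $D=s$ and $D=1/\mu$ both give
$$s\bar U\le C\Big(s+\frac1{k\mu}\Big).$$
Moreover $P/s\le Ck^2/\mu$ and $(H-s)^2/P\ge c\,\ell^{13/10}$, so the last term of (11) is $o(s\bar U)$. This proves the upper bound in (2) for $s\ge1/(\mu\ell^2)$.

It remains to treat $\mu^{-1/4}<s<1/(\mu\ell^2)$. Use the protocol built for $s_1=\lceil1/(\mu\ell^2)\rceil$. The MFPT increases with the distance, $s_1\ell=o(1/\mu)$, and $\kappa\sim1/w$ at both distances. This completes the proof of Theorem 1. ∎

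### Dependence on the noise intensity

*Proof of Theorem 2(a).* Condition on the phases. The flip probability $p_n$ at time $t_n$ lies in $[p,1/2)$. Equivalently, with probability $2p_n$ the state is redrawn by a fair coin.

Given the redrawing times, $v(t)$ is an increasing function of independent coins and has mean $\mu$. The survival probability $\mathbb P(\tau>t\mid v)$ is a decreasing function of the same coins. Harris's inequality [19] states that two such functions are negatively correlated. Therefore
$$\mathbb EY_{\tau\wedge t}=\int_0^t\mathbb E[v(r);\tau>r]\,dr\le\mu\,\mathbb E(\tau\wedge t). \tag{15}$$

Let $\tau'$ be the first redrawing time after $\tau\wedge t$. Whether a block between redrawings starts before $\tau\wedge t$ is independent of that block's coin. Hence $\mathbb E\int_0^{\tau'}(v-\mu)\,dr=0$. Also $|v-\mu|\le1$ and $\mathbb E(\tau'-\tau\wedge t)\le\Delta/(2p)$. Thus
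$$\mu\,\mathbb E(\tau\wedge t)\le\mathbb EY_{\tau\wedge t}+\frac\Delta{2p}\le s+\frac\Delta{2p},$$
which gives the upper bound. In particular $T$ is finite, so $Y_{\tau\wedge t}$ is dominated by the integrable number of jumps up to $\tau$. Letting $t\to\infty$ in (15) gives the lower bound. ∎

*Proof of Theorem 2(b).* The state is determined by the last sample that crossed either threshold. For the sinusoid, shifting by half a period and changing the sign of the noise exchanges the two states. For $F=B\,\mathrm{sgn}\,v^\circ$, the total crossing probability is constant in time, and $F$ takes each sign half of the time. In both cases each state has probability $1/2$, so the mean bias is $\mu$.

As $\xi_0\to0$, the probability that the lattice stays in state 2 throughout $[0,t]$ tends to $1/2$. On that event the particle survives with probability at least $1-q^s$. Since $t$ is arbitrary, $T\to\infty$.

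As $\xi_0\to\infty$, the states on any bounded interval converge in law to independent fair coins drawn at every sample. The proof of (a) applies to this limiting protocol. Fatou's lemma, applied to $T=\int_0^\infty\mathbb P(\tau>t)\,dt$, gives $\liminf T\ge s/\mu$.

Now let $\Delta\to0$ and define $\xi_0$ by $\mathbb P(\xi_n>\xi_c)=\sqrt\Delta$, so that $\xi_0\to0$. Each sample crosses a threshold with probability at least $\sqrt\Delta$, so the mean time between crossings tends to zero. Where $|F|\ge\delta>0$, the conditional probability that a crossing sets the state opposite to $\mathrm{sgn}\,F$ is at most
$$\frac{\mathbb P(\xi_n>\xi_c+\delta)}{\mathbb P(\xi_n>\xi_c)}\longrightarrow0 .$$
It follows that $\mathbb E\int_0^t|v-v^\circ|\,dr\to0$ for each $t$, uniformly in the phases and the initial state. Coupling the jump directions shows that $\mathbb P(\tau>t)$ converges to its value under $v^\circ$.

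Let $P$ be the period of $v^\circ$. For small $\Delta$, the displacement over each period has conditional mean at least $\mu P/2$, given the past. Its modulus is bounded by a Poisson variable of mean $P$ that is independent of the past. For some $\alpha>0$ independent of $\Delta$, we therefore have
$$\mathbb P(\tau>nP)\le e^{\alpha s}\,\mathbb Ee^{-\alpha Y_{nP}}\le e^{\alpha s-\alpha\mu Pn/4}.$$
Dominated convergence gives $T\to T^\circ$.

Finally, at fixed $\Delta$ each $\mathbb P(\tau>t)$ is continuous in $\xi_0$, so $T$ is lower semicontinuous. If $T$ takes a value below $s/\mu$, the two limits above force it to attain its infimum in $(0,\infty)$. ∎

## Conclusions

Equation (2) gives the limit of resonant activation on a homogeneous lattice with small mean bias. For the family simulated in [1], with $\eta_1=1$ and equal occupation of the states, the mean bias is $\mu=\eta_2$. As $\eta_2\to0$,
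$$T^*\sim\frac1{2\eta_2}+s\log_\varphi\frac1{\eta_2},$$
whereas the averaged lattice needs $s/\eta_2$. At a fixed distance the optimal MFPT is, to leading order, independent of that distance. The gain over the averaged lattice tends to $2s$, which is a factor of eight at the distance $s=4$ used in [1]. For distant targets the gain grows to $\ln\varphi/[\eta_2\ln(1/\eta_2)]$.

A subthreshold signal and a tuned noise intensity achieve this gain when the threshold is two-sided and the sampling is fast. For $s=o(\mu^{-1/2})$, a sinusoid with $\mu\ll\omega\ll s^{-2}$ is enough. With the one-sided toggle rule, by contrast, the stationary MFPT cannot fall more than $\Delta/\mu$ below its large-noise value.

Theorem 1 is asymptotic and gives no numerical value at $\eta_2=0.1$ or $0.05$. Both theorems assume that the release time is unrelated to the state of the lattice. They do not cover a start in the favorable state at a chosen phase, and so they do not decide the origin of the particular minimum simulated in [1]. The second-order term in (2), and the analogous extremal problem for the return probability, remain open.
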